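\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\mZ}{{\mathbb Z}}

\begin{document}

\title[A short proof of the hierarchy theorem]{A short proof of the hierarchy theorem for graph matchbox manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification}. Primary 57R30. Secondary 37B05, 37B10}


\keywords{matchbox manifold, pointed trees, proper leaves, theory of levels, subshifts}

\begin{abstract}
Lukina proved that the foliated space of Kenyon and Ghys over a non-abelian free group contains an infinite increasing chain of leaf closures whose union is not dense, and that no leaf closure is maximal among those different from the whole space. We give a short elementary proof. The chain comes from a family of subshifts. To enlarge a leaf closure we write down one tree, and check that the pattern at its origin occurs in it only finitely many times. The existence of leaves at infinite level of both types follows.
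\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A \emph{matchbox manifold} is a continuum which is locally the product of a Euclidean disk and a totally disconnected space. A large family of examples comes from a construction of Kenyon and Ghys \cite{Ghys1999}, developed further by Blanc \cite{Blanc2001} and Lozano Rojo \cite{LozanoSp}. For the free group $F_n$, one starts with the space $X_n$ of infinite subtrees of the Cayley graph which pass through the identity. Moving the base point of a tree defines a pseudogroup on $X_n$, and this is the holonomy pseudogroup of a compact space $\fM_n$ foliated by surfaces.

\begin{defn}\cite{Lukina2012}
The closures of leaves of $\fM_n$ are called \emph{graph matchbox manifolds}.
\end{defn}

\subsection{Hierarchies of graph matchbox manifolds}
Lukina studied how graph matchbox manifolds are ordered by inclusion. Our purpose is to give a simpler proof of her main theorem.

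\begin{thm}\cite[Theorem 1.5]{Lukina2012}\label{thm-main}
Let $n>1$.
\begin{enumerate}
\item There are graph matchbox manifolds $\cM_0\subsetneq\cM_1\subsetneq\cM_2\subsetneq\cdots$ in $\fM_n$ with $\overline{\bigcup_i\cM_i}\ne\fM_n$.
\item For every graph matchbox manifold $\cM\subsetneq\fM_n$ there is a graph matchbox manifold $\widetilde{\cM}$ with $\cM\subsetneq\widetilde{\cM}\subsetneq\fM_n$.
\end{enumerate}
\end{thm}

The proof in \cite{Lukina2012}, which is the only earlier one we know, is based on \emph{fusion}. In this construction balls of growing radii, taken from two given trees, are attached to a four-ended tree. For (1), fusion is iterated, and the terms of the chain are distinguished by a combinatorial depth. For (2), one first proves that compact leaves are dense in $\fM_n$. A dense leaf of $\cM$ is then fused with a compact leaf outside $\cM$, and a case analysis of sequences of vertices is used to show that the new leaf is \emph{proper}, that is, it does not accumulate on itself.

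We obtain (1) from the subshifts of $\{a,b\}^{\mZ}$ in which runs of the symbol $b$ have bounded length. These subshifts are classical \cite{LM1995}, and the embedding of the shift in $X_n$, which we verify directly, is due to Lozano Rojo and Lukina \cite{LL2013}.

For (2) we keep two ideas from \cite{Lukina2012}: pieces of the given tree are attached along a ray, and the new leaf fails to be dense because it is proper. We also prescribe a finite pattern at the origin and attach the rest of the tree to its boundary, as Lukina does for another purpose in \cite{Lukina2022}. The simplification comes from two choices. First, each piece is cut from the given tree at a single vertex, and not along a sphere, so that new patterns can appear only near the ray. Second, the pattern at the origin is absent from the given tree and is left by a single edge. Being absent, it cannot occur far from the ray. Having a single exit, it cannot occur far along the ray, since the ray would supply two exits. So it occurs finitely many times. This count replaces the case analysis, and compact leaves are not needed.

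\subsection{Theory of levels}
In \cite{Lukina2012}, Theorem \ref{thm-main} is interpreted in terms of levels, a notion adapted from Cantwell and Conlon \cite{CC1}. A leaf is assigned the level of its closure. A graph matchbox manifold $\cM$ is at \emph{level $0$} if all its leaves are dense in it. It is at \emph{level $k\geq1$} if the union of its non-dense leaves is not dense in $\cM$ and the greatest level of such a leaf is $k-1$. Otherwise $\cM$ is at \emph{infinite level}. In the last case, $\cM\ne\fM_n$ is of \emph{Type 1} if the union of its non-dense leaves is dense in $\cM$, and of \emph{Type 2} if this union is not dense and contains a leaf at infinite level. Our proof also recovers the statements on levels in \cite[Section 4.1]{Lukina2012}.

\begin{cor}\label{cor-levels}
The spaces in Theorem \ref{thm-main} can be chosen so that the following holds.
\begin{enumerate}
\item $\overline{\bigcup_i\cM_i}$ is a graph matchbox manifold at infinite level of Type 1.
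\item $\widetilde{\cM}$ is the closure of a proper leaf. If $\cM$ is at infinite level, then $\widetilde{\cM}$ is at infinite level of Type 2.
\end{enumerate}
\end{cor}

\subsection{Organization of the paper}
Section \ref{sec-space} fixes notation and reduces the problem to one about trees. Theorem \ref{thm-main} is proved in Section \ref{sec-hierarchy}, and Corollary \ref{cor-levels} in Section \ref{sec-levels}.

\section{The foliated space of Kenyon and Ghys}\label{sec-space}

In this section we recall the spaces $X_n$ and $\fM_n$. Throughout, $n>1$.

\subsection{Space of pointed trees}
A \emph{letter} is one of the $n$ free generators of $F_n$ or the inverse of one. We write elements of $F_n$ as reduced words, denote the empty word by $e$ and the length of $g$ by $|g|$, and put $B_r=\{g\in F_n : |g|\le r\}$.

We identify a subtree of the Cayley graph with its set of vertices, as is done, for instance, in \cite[Section 3]{AL2018}. Then $X_n$ consists of the infinite subsets of $F_n$ which are closed under taking prefixes. The topology of the ball metric on $X_n$ has as a basis at $T$ the open sets
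$$N_r(T)=\{T'\in X_n : T'\cap B_r=T\cap B_r\},\qquad r\ge1.$$
Moving the base point of $T$ to a vertex $g\in T$ produces the tree $g^{-1}T$. The maps $T\mapsto g^{-1}T$ are homeomorphisms between open subsets of $X_n$, and they generate a pseudogroup $\fG$ with orbits
$$\cR(T)=\{g^{-1}T : g\in T\}.$$

\subsection{Leaves and orbits}
All we use about the construction of $\fM_n$ is the following.

\begin{thm}\cite{Ghys1999,LozanoSp}\label{thm-construction}
The compact foliated space $\fM_n$ contains $X_n$ as a complete transversal, and its holonomy pseudogroup restricted to $X_n$ is $\fG$.
\end{thm}

A union of leaves is called \emph{saturated}, and a union of orbits \emph{invariant}. The next lemma is a standard property of complete transversals; see \cite{CandelConlon2000} for background.

\begin{lemma}\label{lemma-transversal}
The map $Z\mapsto Z\cap X_n$ is a bijection from saturated subsets of $\fM_n$ to invariant subsets of $X_n$, which respects inclusions, unions and closures. In particular, graph matchbox manifolds correspond to orbit closures.
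\end{lemma}

\begin{proof}
Each leaf meets $X_n$ in exactly one orbit, so the map is a bijection which respects inclusions, unions and complements. If $Z$ is open, then $Z\cap X_n$ is open in $X_n$. Conversely, if $Z\cap X_n$ is open in $X_n$, then each of its points has a product neighborhood contained in $Z$. The set $Z$ is the saturation of these neighborhoods, and so is open. Thus closed sets correspond to closed sets. Finally, the closure of a saturated set is the smallest closed saturated set containing it, and likewise for invariant sets.
\end{proof}

\section{Hierarchy of graph matchbox manifolds}\label{sec-hierarchy}

By Lemma \ref{lemma-transversal}, statements (1) and (2) of Theorem \ref{thm-main} follow from Propositions \ref{prop-chain} and \ref{prop-enlarge} respectively.

\subsection{An infinite chain}
Let $a$ and $b$ be two of the free generators of $F_n$.

\begin{prop}\label{prop-chain}
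There are orbit closures $Y_0\subsetneq Y_1\subsetneq\cdots$ in $X_n$ such that $\overline{\bigcup_iY_i}$ is an orbit closure different from $X_n$.
\end{prop}

\begin{proof}
Following \cite{LL2013}, associate to $\sigma\in\Sigma_\infty=\{a,b\}^{\mZ}$ the line
$$\Phi(\sigma)=\{\ldots,\ \sigma_{-1}^{-1}\sigma_{-2}^{-1},\ \sigma_{-1}^{-1},\ e,\ \sigma_0,\ \sigma_0\sigma_1,\ \ldots\}\in X_n.$$
The set $\Phi(\sigma)\cap B_r$ and the block $\sigma_{-r}\cdots\sigma_{r-1}$ determine each other. Since $\Sigma_\infty$ is compact, $\Phi$ is a homeomorphism onto a closed subset of $X_n$. Moving the base point along the line shifts $\sigma$, so $\Phi$ maps each orbit of the shift onto an orbit of $\fG$.

For $0\le i<\infty$ let $\Sigma_i$ be the closed shift-invariant set of sequences in which the block $b^{i+1}$ does not occur. For every $0\le i\le\infty$ the set $\Sigma_i$ has a dense orbit: if $w_1,w_2,\ldots$ are all the blocks which occur in elements of $\Sigma_i$, take the orbit of $\cdots aaa\,w_1\,a\,w_2\,a\,w_3\cdots$. The sequence $\cdots aa\,b^{i+1}aa\cdots$ shows that $\Sigma_i\subsetneq\Sigma_{i+1}$. The union $\bigcup_{i<\infty}\Sigma_i$ is dense in $\Sigma_\infty$, as it contains every sequence with finitely many $b$'s. Put $Y_i=\Phi(\Sigma_i)$. Then $\overline{\bigcup_{i<\infty}Y_i}=\Phi(\Sigma_\infty)$, which consists of lines and so is not $X_n$.
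\end{proof}

\subsection{Enlarging an orbit closure}
We now turn to the second statement.

\begin{prop}\label{prop-enlarge}
Let $T\in X_n$ and suppose that $Y=\overline{\cR(T)}$ is not $X_n$. Then there is $S\in X_n$ such that
$$Y\subsetneq\overline{\cR(S)}\subsetneq X_n,$$
and $S$ is an isolated point of $\overline{\cR(S)}$.
\end{prop}

\begin{proof}
Choose $U\in X_n$ and $r\ge1$ with $N_r(U)\cap Y=\emptyset$. Put $P=U\cap B_r$, and pick $u\in P$ of length $r$. As $T$ is infinite, it contains words $g_1,g_2,\ldots$ with $|g_k|\to\infty$ which all end in the same letter $s$. Put $T_k=g_k^{-1}T$. There are at least four letters, so we can choose a letter $t\ne s^{\pm1}$ such that $ut$ is reduced. Let $H$ be the set of reduced words, including $e$, which do not begin with $t^{\pm1}$, and define
$$S=P\ \cup\ \bigcup_{k\ge1}ut^k\,(H\cap T_k).$$
Thus the ray $ut,ut^2,\ldots$ leaves $P$, and at its $k$-th vertex we attach the tree $T_k$ with its branches in the directions $t^{\pm1}$ removed.

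For $k\geq 1$ and $w\in H$ the word $ut^kw$ is reduced and determines $k$ and $w$. So $S$ is infinite and closed under taking prefixes, the sets $B_r,utH,ut^2H,\ldots$ are pairwise disjoint, and
\begin{equation}\label{eq-origin}
S\cap B_{r+1}=P\cup\{ut\}.
\end{equation}
Every vertex of $S\setminus P$ has the form $x=ut^kw$ with $k\ge1$ and $w\in H\cap T_k$. If $|v|\le|w|$, then the product $wv$ either is trivial or begins with the first letter of $w$. Hence $wv\in H$, and so $xv\in S$ if and only if $wv\in T_k$. That is,
\begin{equation}\label{eq-local}
(x^{-1}S)\cap B_{|w|}=(w^{-1}T_k)\cap B_{|w|},\qquad\text{where } w^{-1}T_k\in\cR(T).
\end{equation}

\emph{The first inclusion.} The word $w=g_k^{-1}$ lies in $T_k$, and it lies in $H$ since it begins with $s^{-1}$. For this $w$, formula \eqref{eq-local} says that $x^{-1}S$ agrees with $T$ on $B_{|g_k|}$. Therefore $T\in\overline{\cR(S)}$, and so $Y\subset\overline{\cR(S)}$. The inclusion is strict because $S\in N_r(U)$.

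\emph{The second inclusion.} Let $N=N_{r+1}(S)$, and suppose that a vertex $x=ut^kw$ as above satisfies $x^{-1}S\in N$.
\begin{itemize}
\item We have $|w|<r$. Otherwise \eqref{eq-local} gives $(w^{-1}T_k)\cap B_r=P$, so that $w^{-1}T_k\in N_r(U)\cap Y$.
\item We have $k\le r$. Otherwise $m=r+1-|w|$ satisfies $0<m\le k$, so that $ut^{k\pm m}\in S$. Then $x^{-1}S$ contains the two reduced words $w^{-1}t^{\pm m}$ of length $r+1$, while by \eqref{eq-origin} a tree in $N$ contains only one word of this length.
\end{itemize}
Since $P$ is finite, it follows that $\cR(S)\cap N$ is finite. As $N$ is open, $\overline{\cR(S)}\cap N$ is the same finite set, and so $S$ is isolated in $\overline{\cR(S)}$. But $N$ is infinite, as it contains the tree $P\cup\{ut,ut^2,\ldots\}\cup\{ut^js\}$ for every $j\ge1$. Hence $\overline{\cR(S)}\ne X_n$.
\end{proof}

This completes the proof of Theorem \ref{thm-main}.

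\begin{remark}
{\rm
Formula \eqref{eq-local} is the reason for cutting $T$ at a single vertex and allowing the pieces to be infinite. It fails if the pieces are balls of $T$. For example, if $T$ is the whole Cayley graph, then large balls have vertices of valence one arbitrarily far from the point of attachment, although $T$ has no such vertices.
}
\end{remark}

\section{Leaves at infinite levels}\label{sec-levels}

It remains to read off the levels of the spaces constructed in Section \ref{sec-hierarchy}.

\begin{proof}[Proof of Corollary \ref{cor-levels}]
(1) By Proposition \ref{prop-chain}, $\overline{\bigcup_i\cM_i}$ is a graph matchbox manifold different from $\fM_n$. No leaf of any $\cM_i$ is dense in it, but the union of these leaves is. So it is at infinite level of Type 1.

(2) Let $S$ be the tree given by Proposition \ref{prop-enlarge} for $Y=\cM\cap X_n$, and let $L$ be the leaf through $S$, so that $\widetilde{\cM}=\overline{L}$. Elements of $\fG$ restrict to local homeomorphisms of $\overline{\cR(S)}$, so every point of $\cR(S)$ is isolated in $\overline{\cR(S)}$. Hence $L$ is proper, and by Lemma \ref{lemma-transversal} the saturated set $\widetilde{\cM}\setminus L$ is closed. This set is therefore the union of the non-dense leaves of $\widetilde{\cM}$, and it is not dense. It contains $\cM$, because $S\notin Y$. If $\cM$ is at infinite level, then so is a dense leaf of $\cM$, and thus $\widetilde{\cM}$ is at infinite level of Type 2.
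\end{proof}

\begin{thebibliography}{10}

\bibitem{AL2018}
{P.~Ara and M.~Lolk},
\newblock {\it Convex subshifts, separated Bratteli diagrams, and ideal structure of tame separated graph algebras},
\newblock {\bf Adv. Math.}, 328:367--435, 2018. arXiv:1705.04495.

\bibitem{Blanc2001}
{E.~Blanc},
\newblock {\bf Propri\'et\'es g\'en\'eriques des laminations},
\newblock PhD Thesis, Universit\'e Claude Bernard--Lyon 1, 2001.

\bibitem{CandelConlon2000}
{A.~Candel and L.~Conlon},
\newblock {\bf Foliations I},
\newblock Amer. Math. Soc., Providence, RI, 2000.

\bibitem{CC1}
{J.~Cantwell and L.~Conlon},
\newblock {\it Poincar\'e--Bendixson theory for leaves of codimension one},
\newblock {\bf Trans. Amer. Math. Soc.}, 265(1):181--209, 1981.

\bibitem{Ghys1999}
{\'E.~Ghys},
\newblock {\it Laminations par surfaces de Riemann},
\newblock In {\bf Dynamique et G\'eom\'etrie Complexes}, Panoramas \& Synth\`eses, 8:49--95, 1999.

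\bibitem{LM1995}
{D.~Lind and B.~Marcus},
\newblock {\bf An Introduction to Symbolic Dynamics and Coding},
\newblock Cambridge University Press, Cambridge, 1995.

\bibitem{LozanoSp}
{\'A.~Lozano Rojo},
\newblock {\it Foliated spaces defined by graphs},
\newblock {\bf Rev. Semin. Iberoam. Mat.}, 3(4):21--38, 2007.

\bibitem{LL2013}
{\'A.~Lozano Rojo and O.~Lukina},
\newblock {\it Suspensions of Bernoulli shifts},
\newblock {\bf Dyn. Syst.}, 28:551--566, 2013. arXiv:1204.5376.

\bibitem{Lukina2012}
{O.~Lukina},
\newblock {\it Hierarchy of graph matchbox manifolds},
\newblock {\bf Topology Appl.}, 159:3461--3485, 2012. arXiv:1107.5303. Numbering refers to the version of August 9, 2012.

\bibitem{Lukina2022}
{O.~Lukina},
\newblock {\it Hausdorff dimension in graph matchbox manifolds},
\newblock {\bf Topology Appl.}, 308:108003, 2022. arXiv:1407.0693.

\end{thebibliography}

\end{document}
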